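\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the rigidity of Bergman kernels with a finite expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive Hermitian line bundles on compact manifolds whose Bergman
function, taken with respect to an arbitrary smooth volume form, has a finite
expansion in the tensor power. We show that the manifold is rational, and that
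Calabi's diastasis from any point has no critical point other than its center.
It follows that on projective space, and on every irreducible compact Hermitian
symmetric space of rank two, the metric is the symmetric one. This proves a
conjecture of Loi, Mossa and Zuddas for these manifolds. It also gives, in every
dimension, the finite case of the Lu--Tian conjecture and of Ramadanov's
conjecture for circular domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of a geometry can be read off from the form of its Bergman kernel is an
old question in complex analysis. By Fefferman's theorem \cite{Fef}, the Bergman
kernel of a strongly pseudoconvex domain has a pole and a logarithmic
singularity at the boundary. Ramadanov \cite{Ram} conjectured that the absence
of the logarithm characterizes the ball. In $\CC^2$ this absence forces the
boundary to be spherical (see \cite{Gra}), and Ebenfelt, Xiao and Xu \cite{EXX}
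went on to characterize the two-dimensional ball by the algebraicity of its
kernel. In higher dimension no local argument can succeed, because Engli\v{s} and
Zhang \cite{EZ} found nonspherical circle bundles over compact Hermitian
symmetric spaces whose kernels have no logarithm.

For circle bundles the question belongs to K\"ahler geometry. Let $(L,h)$ be a
positive Hermitian line bundle with curvature form $\omega$ on a compact
connected complex manifold $X$ of dimension $n\geq 1$. Given a smooth positive
volume form $\nu$, the \emph{Bergman function} is
\[
\rho_k=\sum_a |s_a|^2_{h^k},
\]
where $\{s_a\}$ is an orthonormal basis of $H^0(X,L^k)$ in $L^2(h^k,\nu)$. It
has the Tian--Yau--Catlin--Zelditch expansion
$\rho_k\sim\sum_{j\geq0}a_jk^{n-j}$ (see \cite{Tian,Cat,Zel}).

Take $\nu=\omega^n$. Lu and Tian \cite{LT} showed that $a_j=0$ for $j>n$ if the
Szeg\H{o} kernel of the circle bundle has no logarithmic term. They conjectured
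that on $\PP^n$ only the Fubini--Study metrics have this property, and proved it
for $n=1$ and for metrics close to a Fubini--Study metric. Loi, Mossa and Zuddas
\cite{LMZ} considered the case in which $\rho_k$ is \emph{equal} to a finite part
of its expansion. They showed that the logarithmic term then vanishes, and they
classified the curves and the radial surfaces of constant scalar curvature that
occur. They conjectured that the scalar curvature is always constant.

\subsection{Main results}
To treat Bergman and Szeg\H{o} kernels together, we allow any volume form and
use a slightly wider notion of finiteness.

\begin{defn}\label{d-finite}
The pair $(h,\nu)$ has a \emph{finite expansion} if there are a nonzero
polynomial $r\in\RR[t]$, an integer $k_0$ and smooth functions $b_0,\dots,b_J$
on $X$ such that
\begin{equation}\label{e-finite}
r(k)\rho_k=\sum_{j=0}^J b_jk^j\qquad\text{for all integers }k\geq k_0.
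\end{equation}
\end{defn}

The condition of \cite{LMZ} is the case where $\nu=\omega^n$ and $r$ is a power
of $t$. Our first result assumes no symmetry, curvature condition or smallness
for $h$ or $\nu$.

\begin{thm}\label{t-main}
Let $X$ be an irreducible Hermitian symmetric space of compact type and rank at
most two, that is, $\PP^n$, a quadric of dimension at least three, a
Grassmannian of two-planes, the spinor tenfold or the complex Cayley plane. Let
$(L,h)$ be a positive Hermitian line bundle on $X$. If $(h,\nu)$ has a finite
expansion for some $\nu$, then $\omega$ is the pull-back of a symmetric K\"ahler
form by an automorphism of $X$.
\end{thm}

In particular, the conjecture of \cite{LMZ} holds on these manifolds. For
$X=\PP^n$ the theorem can be stated in terms of domains. Let
$\Omega=\{\tau<1\}\subset\CC^{n+1}$ be a strongly pseudoconvex complete circular
domain. By this we mean that $\tau(\lambda z)=|\lambda|^2\tau(z)$ for
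$\lambda\in\CC$, and that $\tau$ is positive, smooth and strictly
plurisubharmonic away from the origin.

\begin{thm}\label{t-domain}
Let $K$ be the Bergman kernel of $\Omega$, or its Szeg\H{o} kernel with respect
to any smooth positive circle-invariant measure on $\partial\Omega$. Suppose
that
\begin{equation}\label{e-domain}
K(z,z)=\frac{\sum_{i=0}^D c_i([z])\,\tau(z)^i}{(1-\tau(z))^M},
\qquad z\in\Omega\setminus\{0\},
\end{equation}
for some integers $D,M\geq0$ and some functions $c_i$ on $\PP^n$. Then $\Omega$
is the image of the unit ball under a complex linear map.
\end{thm}

Condition \eqref{e-domain} says that the logarithmic term is absent and that the
numerator of the pole is a polynomial along each complex line through the
origin.

Both theorems come from a statement valid on every compact manifold. We write
$Y$ for the manifold $X$ with the conjugate complex structure, and put
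$\cL=L\boxtimes\overline L$ on $X\times Y$. On the diagonal, $\cL$ has the smooth
frame $h^{-1}$.

\begin{thm}\label{t-structure}
Suppose that $(h,\nu)$ has a finite expansion. Then $h^{-1}$ extends to a
holomorphic section $Q\in H^0(X\times Y,\cL)$. For $y\in X$, let
$H_y=\{Q(\cdot,y)=0\}$ and $U_y=X\setminus H_y$. Then
\begin{enumerate}[(i)]
\item for every $y$, the only critical point of $-\log|Q(\cdot,y)|_h^2$ on $U_y$
is $y$;
\item for every $y$, the manifold $U_y$ is diffeomorphic to $\RR^{2n}$, and the
irreducible components of $H_y$ form a basis of $H^2(X,\ZZ)$;
\item $X$ is a rational variety.
\end{enumerate}
\end{thm}

Let us describe the proof. A finite difference of products of Bergman kernels
shows that all the data are algebraic. The reproducing property at $y$ then
becomes an integral identity for each regular function $g$ on $U_y$. It involves
an exponent $k$, which must be large compared with the poles of $g$. The main
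step is to remove this restriction. The identity says that a Laplace transform
vanishes at all large integers, and by o-minimality it must vanish wherever it
converges. We can therefore test it against functions whose poles are twice as
deep as those of a section. At a second critical point such functions produce a
Gaussian integral, and we show that this integral cannot always be zero.

The paper is organized as follows. Section \ref{s-pre} collects the facts that
we use. Section \ref{s-alg} proves algebraicity, and Section \ref{s-cont}
continues the reproducing formula to small exponents. Theorem \ref{t-structure}
is proved in Section \ref{s-crit}, and Theorems \ref{t-main} and \ref{t-domain}
in Section \ref{s-proof}.

\begin{rem}[Scope and earlier work]
We do not prove the conjectures of Ramadanov or of Lu and Tian in full. Their
hypotheses give \eqref{e-finite} only up to an error $O(k^{-\infty})$, whereas
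our argument needs equality. Nor do we settle the conjecture of \cite{LMZ} on
arbitrary manifolds. The function in Theorem \ref{t-structure}(i) is Calabi's
diastasis \cite{Cal}. Its use together with the reproducing formula, when
$\rho_k$ is constant on $X$, goes back to Cahen, Gutt and Rawnsley \cite{CGR};
see \cite{ALZ} for the homogeneity conjecture in that case. There the scalar
curvature is constant from the outset, so uniqueness theorems for canonical
metrics apply. No such equation is given under \eqref{e-finite}.
\end{rem}

\section{Preliminaries}\label{s-pre}

\subsection{Bergman kernels}
The Bergman kernel
\[
B_k(x,y)=\sum_a s_a(x)\otimes\overline{s_a(y)}
\]
is a holomorphic section of $\cL^k$ on $X\times Y$, and it equals $\rho_kh^{-k}$
on the diagonal. We use two standard facts (see \cite{Cat,Zel} and
\cite[Chapter 4]{MM}):
\begin{enumerate}
\item[(B1)] $k^{-n}\rho_k$ converges uniformly to $c\,\omega^n/\nu$, with a
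constant $c>0$;
\item[(B2)] $|B_k|_h=O(k^{-\infty})$ uniformly on compact sets disjoint from the
diagonal.
\end{enumerate}
The diagonal is totally real of maximal dimension in $X\times Y$. Hence a
holomorphic section is determined by its restriction to the diagonal.

\subsection{Integrals of semialgebraic functions}
A function is \emph{constructible} if it is a finite sum of products of globally
subanalytic functions and logarithms of positive globally subanalytic functions.
Semialgebraic functions are globally subanalytic.

\begin{thm}[{\cite[Theorem 1.3]{CM}, \cite{DMM}}]\label{t-tame}
If $F(t,x)$ is constructible and is integrable in $x\in\RR^m$ for every $t$,
then $t\mapsto\int F(t,x)\,dx$ is constructible. Constructible functions are
definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$.
\end{thm}

\begin{lem}\label{l-laplace}
Let $\Psi:[0,\infty)\to\RR$ be definable in $\RR_{\mathrm{an},\exp}$. Suppose
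that $\int_0^\infty e^{-kc}\Psi(c)\,dc$ converges absolutely and is zero for all
large integers $k$. Then $\Psi=0$ almost everywhere.
\end{lem}

\begin{proof}
Otherwise let $c_0$ be the infimum of the essential support of $\Psi$. By
o-minimality, $\Psi$ has a constant nonzero sign on some interval
$(c_0,c_0+\epsilon)$. The integral over this interval has absolute value at
least $Ce^{-k(c_0+\epsilon/2)}$ with $C>0$. The rest of the integral is
$O(e^{-k(c_0+\epsilon)})$. So the total is nonzero for large $k$.
\end{proof}

\subsection{A Gaussian pairing}

\begin{lem}\label{l-gauss}
Let $\mathfrak q=A(\zeta)+|\zeta|^2+A'(\bar\zeta)$ on $\CC^n$, where $A$ and
$A'$ are complex quadratic forms and $\re\mathfrak q$ is positive definite. For
every nonzero polynomial $\beta(\bar\zeta)$ there is a polynomial $p(\zeta)$
with
\[
\int_{\CC^n}p(\zeta)\beta(\bar\zeta)e^{-\mathfrak q}\neq0.
\]
\end{lem}

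\begin{proof}
Let $I$ be the space of polynomials $\beta(\bar\zeta)$ for which the integral
vanishes for every $p$. For $\beta\in I$ we have
\[
0=\int\partial_{\zeta_i}(p\beta e^{-\mathfrak q})
 =\int(\partial_ip-p\,\partial_iA)\beta e^{-\mathfrak q}
  -\int p\,\bar\zeta_i\beta e^{-\mathfrak q}.
\]
The first integral on the right is zero, so $\bar\zeta_i\beta\in I$. By
induction, $\beta e^{-\mathfrak q}$ integrates to zero against every polynomial
in $\zeta$ and $\bar\zeta$. Its Fourier transform is therefore an entire
function with zero Taylor series, and $\beta=0$.
\end{proof}

\section{Algebraicity of the metric}\label{s-alg}

In Sections \ref{s-alg}--\ref{s-crit} we assume \eqref{e-finite}, with $J$
chosen so that $b_J\not\equiv0$. We write $b(s)=\sum_j b_js^j$.

\begin{prop}\label{p-alg}
The frame $h^{-1}$ extends to a section $Q\in H^0(X\times Y,\cL)$. Each $b_j$
extends to a regular function on the affine variety $U=\{Q\neq0\}$, and
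\begin{equation}\label{e-kernel}
r(k)B_k=b(k)\,Q^k\qquad\text{on }U,\text{ for }k\geq k_0.
\end{equation}
Moreover, $\nu$ has a semialgebraic density in algebraic local coordinates.
\end{prop}

\begin{proof}
Put $C_k=r(k)B_k$, and let $N\geq 2k_0+2J$. For $k_0\leq i\leq k_0+2J$, the
section $C_iC_{N-i}$ of $\cL^N$ restricts to $b(i)b(N-i)h^{-N}$ on the diagonal.
As a polynomial in $i$, the factor $b(i)b(N-i)$ has degree $2J$ and leading
coefficient $(-1)^Jb_J^2$. Taking the $2J$-th finite difference in $i$, we get a
nonzero section $G_N\in H^0(X\times Y,\cL^N)$ whose restriction to the diagonal
is $b_J^2h^{-N}$.

The identity $G_{N+2}G_N=G_{N+1}^2$ holds on the diagonal, hence everywhere. So
the rational section $Q=G_{N+1}/G_N$ of $\cL$ does not depend on $N$. Since
$G_NQ^l=G_{N+l}$ is regular for all $l\geq0$, the section $Q$ has no poles. It
agrees with $h^{-1}$ on the dense part of the diagonal where $G_N\neq0$, and
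therefore on the whole diagonal.

The regular function $C_k/Q^k$ on $U$ restricts to $b(k)$ on the diagonal.
Interpolation at $J+1$ values of $k$ extends the $b_j$ to $U$. Then
\eqref{e-kernel} holds because it holds on the diagonal. Finally, by (B1), the
function $b_J$ on $X$ is a nonzero constant multiple of $\omega^n/\nu$. Both
$b_J$ and $\omega$ are semialgebraic, and so is $\nu$.
\end{proof}

Define
\[
u(x,y)=|Q(x,y)|_h^2,\qquad u_y=u(\cdot,y),\qquad \varphi_y=-\log u_y.
\]
Choose coordinates $z$ centered at $y$ and a local frame in which
$h=e^{-\psi}$. Then $\log Q$ is the polarization of $\psi$, so the purely
holomorphic and purely antiholomorphic terms of $\psi$ cancel in $\varphi_y$.
Thus
\begin{equation}\label{e-diastasis}
\varphi_y(z)=\sum_{i,j}\psi_{i\bar j}(y)z_i\bar z_j+O(|z|^3).
\end{equation}

\begin{lem}\label{l-strict}
We have $u(x,y)<1$ whenever $x\neq y$.
\end{lem}

\begin{proof}
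If $u>1$ on a nonempty open set, then (B2) and \eqref{e-kernel} give
$b(k)\to0$ there. Since $b(k)$ is a polynomial in $k$ and $U$ is connected, this
forces $b\equiv0$, which is absurd. So $u\leq1$.

Suppose $u(x,y)=1$ with $x\neq y$. This is a maximum of the smooth function $u$.
Hence $u^k$ is bounded below, uniformly in $k$, on the polydisc of radius
$k^{-1/2}$ about $(x,y)$. By (B2) we have $b(k)=O(k^{-\infty})$ on this
polydisc. By Cauchy's estimates, every Taylor coefficient of $b(k)$ at $(x,y)$
is $O(k^{-\infty})$. These coefficients are polynomials in $k$, so again
$b\equiv0$.
\end{proof}

\section{Continuation of the reproducing formula}\label{s-cont}

Fix $y\in X$ and a unit vector $e\in L_y$. Using $\bar e$ to trivialize
$\overline L_y$, we regard $Q_y=Q(\cdot,y)$ as a section of $L$. It satisfies
$Q_y(y)=e$ and $|Q_y|_h^2=u_y$. Put
\[
\beta_j=\overline{b_j(\cdot,y)},\qquad \beta(s)=\sum_{j=0}^J\beta_js^j.
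\]
The $\beta_j$ are conjugates of regular functions on the affine variety $U_y$,
and $\beta_J(y)\neq0$.

We write $\cO(U_y)$ for the ring of regular functions. If $g\in\cO(U_y)$, then
$gQ_y^k$ is a global section of $L^k$ for all large $k$. In particular,
\begin{equation}\label{e-bounded}
|g|\,u_y^s\ \text{ is bounded on $U_y$ for all large }s.
\end{equation}
Applying the reproducing property to $gQ_y^k$ and using \eqref{e-kernel}, we
obtain
\begin{equation}\label{e-reproduce}
\int_{U_y}g\,\beta(k)\,u_y^k\,d\nu=r(k)g(y)\qquad\text{for all large integers }k.
\end{equation}
The next proposition does not require $gQ_y^s$ to be a holomorphic section.

\begin{prop}\label{p-cont}
Let $g\in\cO(U_y)$ satisfy $g(y)=0$. Then
\[
\int_{U_y}g\,\beta(s)\,u_y^s\,d\nu=0
\]
for every real $s>0$ such that all the functions $g\beta_ju_y^s$ are integrable.
\end{prop}

\begin{proof}
The function $\varphi_y:U_y\to[0,\infty)$ is proper. For $c\geq0$ we may
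therefore define
\[
\Psi(c)=\sum_{j=0}^J\int_{\{\varphi_y\leq c\}}
\frac{(c-\varphi_y)^{J-j}}{(J-j)!}\;g\beta_j\,d\nu .
\]
Put $t=e^{-c}$. The domain of integration is $\{u_y\geq t\}$, and
$c-\varphi_y=\log(u_y/t)$. Cut $X$, up to measure zero, into finitely many
semialgebraic coordinate patches. By Proposition \ref{p-alg}, the real and
imaginary parts of the integrand are constructible functions of $(t,x)$ on each
patch. By Theorem \ref{t-tame}, the real and imaginary parts of $\Psi$ are
definable in $\RR_{\mathrm{an},\exp}$.

For every $s$ as in the statement, Fubini's theorem gives
\begin{equation}\label{e-laplace}
\int_0^\infty e^{-sc}\Psi(c)\,dc=s^{-J-1}\int_{U_y}g\,\beta(s)\,u_y^s\,d\nu,
\end{equation}
with absolute convergence. By \eqref{e-bounded} and \eqref{e-reproduce}, this
applies to all large integers $s$, and the value there is zero. Lemma
\ref{l-laplace} shows that $\Psi=0$ almost everywhere. The assertion now follows
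from \eqref{e-laplace}.
\end{proof}

\section{Critical points of the diastasis}\label{s-crit}

\begin{prop}\label{p-crit}
The function $\varphi_y$ has no critical point in $U_y\setminus\{y\}$.
\end{prop}

\begin{proof}
Suppose that $x_0\neq y$ is a critical point. We will construct test functions
that violate Proposition \ref{p-cont}.

\smallskip
\emph{Step 1: the phase.} Put
\[
\gamma=Q_{x_0}/Q_y\in\cO(U_y),\qquad f=\gamma^2u_y .
\]
Then $|f|=u_{x_0}$. After multiplying $\gamma$ by a constant of modulus one, we
may assume $f(x_0)=1$. By Lemma \ref{l-strict}, outside any neighborhood of
$x_0$ the function $|f|$ is bounded by a constant less than $1$.

Since $\gamma$ is holomorphic and $x_0$ is critical for $u_y$, we have
$\bar\partial\log f(x_0)=0$. The real part of $\log f$ has a maximum at $x_0$,
so $\partial\log f(x_0)=0$ as well. Choose $z_1,\dots,z_n\in\cO(U_y)$ that form
local coordinates centered at $x_0$, normalized by
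$\psi_{i\bar j}(x_0)=\delta_{ij}$. Because
$\partial\bar\partial\log f=-\partial\bar\partial\psi$, we obtain
\[
\log f=-\mathfrak q(z,\bar z)+O(|z|^3),\qquad
\mathfrak q=A(z)+|z|^2+A'(\bar z).
\]
By \eqref{e-diastasis} at $x_0$, we have $\re\mathfrak q=|z|^2$. This holds
whether or not $x_0$ is a degenerate critical point of $\varphi_y$.

\smallskip
\emph{Step 2: the amplitude.} The functions $\beta_j$ may vanish at $x_0$.
Expand
\[
\beta(s)=\sum_{j,\alpha}c_{j\alpha}s^j\bar z^\alpha,
\]
and set
\[
\kappa=\max\{\,j-|\alpha|/2 : c_{j\alpha}\neq0\,\},\qquad
\beta_*(\bar\zeta)=\sum_{j-|\alpha|/2=\kappa}c_{j\alpha}\bar\zeta^\alpha .
\]
The maximum exists because $\beta_J\not\equiv0$ and $U_y$ is connected. The last
sum is finite, and in it $\alpha$ determines $j$. So $\beta_*$ is a nonzero
polynomial. Substitute $z=\zeta/\sqrt N$. For any fixed $s_0$ we then have
\[
N^{-\kappa}\beta(N+s_0)\longrightarrow\beta_*(\bar\zeta)\qquad(N\to\infty).
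\]
Each $\beta_j$ vanishes at $x_0$ to order at least $2(j-\kappa)$. Hence, for $z$
in a fixed small ball, the left side is bounded by a polynomial in $|\zeta|$
that does not depend on $N$.

\smallskip
\emph{Step 3: the test functions.} By Lemma \ref{l-gauss} there is a polynomial
$p$ with
\[
\int_{\CC^n} p(\zeta)\beta_*(\bar\zeta)e^{-\mathfrak q}\neq0.
\]
Choose $\theta\in\cO(U_y)$ with $\theta(y)=0$ and $\theta(x_0)=1$. By
\eqref{e-bounded} we can fix $s_0>0$ such that
$\theta z^\alpha\beta_ju_y^{s_0}$ is bounded on $U_y$ for all $j$ and all
$|\alpha|\leq\deg p$. For a positive integer $N$, put
\[
g_N=\theta\,p(\sqrt N z)\,\gamma^{2N}\in\cO(U_y).
\]
Since $|\gamma^{2N}u_y^N|=|f|^N\leq1$, Proposition \ref{p-cont} applies to $g_N$
with $s=N+s_0$. It gives
\begin{equation}\label{e-zero}
\int_{U_y}\theta\,p(\sqrt Nz)\,\beta(N+s_0)\,u_y^{s_0}f^N\,d\nu=0.
\end{equation}

The complement of a small ball about $x_0$ contributes an exponentially small
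amount to this integral. On the ball we substitute $z=\zeta/\sqrt N$. There
$|f|^N\leq e^{-|\zeta|^2/2}$ and $f^N\to e^{-\mathfrak q(\zeta,\bar\zeta)}$. By
dominated convergence, $N^{n-\kappa}$ times the left side of \eqref{e-zero}
tends to
\[
C\,u_y(x_0)^{s_0}\int_{\CC^n}p(\zeta)\beta_*(\bar\zeta)e^{-\mathfrak q},
\]
where $C>0$ is the density of $\nu$ at $x_0$. This limit is nonzero, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-structure}]
The existence of $Q$ and part (i) are Propositions \ref{p-alg} and
\ref{p-crit}.

For (ii), the function $\varphi_y$ is proper on $U_y$, and its only critical
point is a nondegenerate minimum. By Morse theory, $U_y$ is diffeomorphic to
$\RR^{2n}$. Its Borel--Moore homology thus vanishes in degrees $2n-1$ and
$2n-2$, and the exact sequence of the pair $(X,H_y)$ gives
\[
H_{2n-2}(H_y,\ZZ)\cong H_{2n-2}(X,\ZZ)\cong H^2(X,\ZZ).
\]
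The first group is freely generated by the irreducible components of $H_y$.

For (iii), let $Z\to X$ be the algebraic affine bundle whose fiber
$Z_x\cong\CC^n$ is the space of $(1,0)$-connections on $L$ at $x$. Define a
morphism $\Phi:U\to Z$ over $X$ by sending $(x,y)$ to the connection for which
$Q_y$ is horizontal at $x$. In a local frame,
\[
\Phi(x,y)=(x,-\partial_x\log Q(x,y)).
\]
Since $(\psi_{i\bar j})$ is invertible, $\Phi$ is \'etale along the diagonal.
The image $\Lambda$ of the diagonal is the section given by the Chern
connection. It is totally real of maximal dimension, and hence Zariski dense in
$Z$.

Now $\Phi(x,y)\in\Lambda$ if and only if $x$ is a critical point of $u_y$. By
(i), every point of $\Lambda$ has exactly one preimage. Since $\Lambda$ meets
the dense Zariski open set over which $\Phi$ is finite and \'etale, $\Phi$ has
degree one. Restricting it over a general $x\in X$, we get a birational map
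$Y\dashrightarrow\CC^n$. So $Y$ is rational, and so is its conjugate $X$.
\end{proof}

\section{Proof of Theorems \ref{t-main} and \ref{t-domain}}\label{s-proof}

\subsection{Hyperplane sections with contractible complement}
Let $X=G/P$ be one of the spaces in Theorem \ref{t-main}. Let $H$ be the ample
generator of $\Pic X=H^2(X,\ZZ)$, and let $X\subset\PP(V)$ be the embedding
defined by $H$. We write $X^\flat$ for the closed $G$-orbit in the space
$\PP(V^*)$ of hyperplanes.

\begin{lem}\label{l-hyperplane}
Let $\ell\in V^*\setminus\{0\}$. If $W=X\setminus\{\ell=0\}$ is contractible,
then $[\ell]\in X^\flat$.
\end{lem}

\begin{proof}
For $\PP^n$ there is nothing to prove. For a quadric, $X^\flat$ consists of the
tangent hyperplanes. For any other hyperplane, $W$ is a smooth affine quadric
with the homotopy type of $S^n$.

In the remaining cases, the $G$-orbits in $\PP(V^*)$ are classified by a rank
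$d\geq1$, and $d=1$ exactly on $X^\flat$. We exhibit a torus acting on $W$ with
exactly $d$ fixed points. The Euler characteristic of $W$ is then $d$, which
proves the lemma.

\smallskip
\emph{Case 1: the Grassmannian of two-planes in $\CC^N$.} Here $\ell$ is a skew
form, and we may take $\ell=\sum_{i=1}^d e_{2i-1}^*\wedge e_{2i}^*$. It is fixed
by the torus
\[
\operatorname{diag}(t_1,t_1^{-1},\dots,t_d,t_d^{-1},t,\dots,t).
\]
A fixed point in $W$ lies in the zero weight space, which is spanned by the
vectors $e_{2i-1}\wedge e_{2i}$ with $i\leq d$. Up to scale, these $d$ vectors
are the only decomposable ones in their span.

\smallskip
\emph{Case 2: the spinor tenfold.} Here $V=\Lambda^{\mathrm{even}}\CC^5$, and
there are two orbits \cite{Igu}. The open orbit, for which we put $d=2$,
contains the sum of the two coordinates dual to the weight vectors $v_1=1$ and
$v_2=e_1\wedge e_2\wedge e_3\wedge e_4$. Take the codimension one subtorus of
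the maximal torus on which their weights agree. The corresponding weight space
is spanned by $v_1$ and $v_2$, and it contains all the fixed points in $W$. The
line joining $[v_1]$ and $[v_2]$ meets $X$ in these two points only.

\smallskip
\emph{Case 3: the Cayley plane.} Here $V$ is the complex exceptional Jordan
algebra, $X$ consists of its elements of rank one, and $d\in\{1,2,3\}$ is the
Jordan rank (see \cite{Jac}). We may take $\ell$ to be the sum of the first $d$
diagonal entries. A maximal torus of $\mathrm{Spin}(8)$ fixes $\ell$, and its
zero weight space consists of the diagonal matrices. So the fixed points in $W$
are the first $d$ diagonal idempotents.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{t-main}]
Write $L=H^m$, and let $\Delta$ be the reduced zero divisor of $Q$. It misses
the diagonal, so it contains no fiber $X\times\{y\}$. Hence all its components
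dominate $Y$. By Theorem \ref{t-structure}(ii), every $H_y$ is irreducible and,
with its reduced structure, is a hyperplane section. A general fiber of
$\Delta\to Y$ is reduced. It follows that $\Delta$ is irreducible and that
$\operatorname{div}Q=m\Delta$.

Since $\Pic(X\times Y)=\ZZ H\oplus\ZZ\overline H$, we can write $Q=q^m$ with
$q\in H^0(H\boxtimes\overline H)$. Thus $q$ is a sesquilinear form on $V$. After
multiplying it by a root of unity, we may assume that $q(v,v)>0$ for all
$[v]\in X$. Then $h$ is the $m$-th power of the metric $1/q(v,v)$ on $H$. If
$X=\PP^n$, this says that $q$ is a positive definite Hermitian form, and the
proof is complete.

In general, $\alpha(y)=[q(\cdot,y)]$ defines a morphism $Y\to\PP(V^*)$. Its
image lies in $X^\flat$ by Theorem \ref{t-structure}(ii) and Lemma
\ref{l-hyperplane}. Let $q_0$ be a positive definite Hermitian form on $V$ that
is invariant under a maximal compact subgroup of $G$. In the same way, $q_0$
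defines an isomorphism $\alpha_0:Y\to X^\flat$ and a divisor
$\Delta_0\subset X\times Y$. The endomorphism $T=\alpha_0^{-1}\circ\alpha$ of
$Y$ satisfies $T^*\overline H\cong\overline H$. So $T$ is finite of degree one,
and is an automorphism. By construction,
\[
\Delta=(\mathrm{id}\times T)^{-1}\Delta_0.
\]

Consider the meromorphic two-forms $\Theta=d_xd_y\log q$ and
$\Theta_0=d_xd_y\log q_0$ on $X\times Y$. They do not depend on local frames of
$H$ and $\overline H$, and $\Theta=(\mathrm{id}\times T)^*\Theta_0$. Write
$K_X^{-1}=H^\lambda$. The symmetric metric is K\"ahler--Einstein, so
$q_0^\lambda\Theta_0^n$ is a nonzero constant on the diagonal, and hence
everywhere. Therefore $\operatorname{div}\Theta^n=-\lambda\Delta$, which means
that $q^\lambda\Theta^n$ is constant. On the diagonal this is the
K\"ahler--Einstein equation for $\omega$. The Bando--Mabuchi uniqueness theorem
\cite{BM} now gives the result.
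\end{proof}

\begin{proof}[Proof of Theorem \ref{t-domain}]
The function $\tau$ defines a positive metric $h$ on $\cO_{\PP^n}(1)$. For a
homogeneous polynomial $p$ of degree $k$ we have $|p|^2_{h^k}=|p|^2/\tau^k$. The
Bergman space and the Hardy space of $\Omega$ are both orthogonal sums of their
subspaces of homogeneous polynomials.

Integration along the complex lines through the origin gives
\[
\int_\Omega|p|^2\,dV=\frac1{k+n+1}\int_{\PP^n}|p|^2_{h^k}\,d\nu
\]
for a smooth positive volume form $\nu$ independent of $k$. So the Bergman
kernel is
\[
K(z,z)=\sum_{k\geq0}r(k)\,\rho_k([z])\,\tau(z)^k,\qquad r(k)=k+n+1.
\]
The Szeg\H{o} kernel is given by the same formula with $r=1$, where $\nu$ is now
the push-forward of the boundary measure.

Comparing coefficients with \eqref{e-domain}, we see that the $c_i$ are smooth,
and that $r(k)\rho_k$ is a polynomial in $k$ for $k>D$. Thus $(h,\nu)$ has a
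finite expansion. By the proof of Theorem \ref{t-main} for $\PP^n$, the function
$\tau$ is a positive definite Hermitian form. Hence $\Omega$ is a linear image
of the ball.
\end{proof}

\begin{rem}
Take $\nu=\omega^n$. For large $k$, both $\rho_k$ and
$\sum_{j\leq n}a_jk^{n-j}$ integrate to $\chi(X,L^k)$. So their difference either
vanishes identically or changes sign. By Theorem \ref{t-main}, for every
polarized metric on $\PP^n$ other than a Fubini--Study metric, it changes sign
for infinitely many $k$.
\end{rem}

\end{document}
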